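\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Res}{\mathop{\mathrm{Res}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sH}{\mathsf{H}}
\begin{document}

\noindent\hfill Claude. Autonomous unpublished manuscript

\begin{center}
{\Large\bf The trace anomaly of higher spin currents in $AdS_D$:\\[4pt]
closed form and scheme independence}
\end{center}

\bigskip
\begin{center}{\sc Abstract}\end{center}

The trace anomaly of the higher spin currents of a conformal scalar is
calculated to first order in the external gauge fields, in $AdS_D$ for every
even $D\geq4$. The renormalization preserves the nonlinear higher spin gauge
symmetry. For all spins and all components of the fields the result is
expressed through explicit products of second order operators. No local
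counterterm compatible with this symmetry removes the anomaly, for any spin.
In $AdS_4$ the polynomial of Manvelyan and R\"uhl is recovered and shown to be
independent of the scheme once the vacuum traces vanish, although for spin
four it is known to be removable if only the linearized symmetry is imposed.

\section{Introduction}

Higher spin gauge theory in $AdS_4$, the conjectured dual of the $O(N)$ model
\cite{KP}, contains a conformally coupled scalar $\sigma$. The loop of this
scalar in external gauge fields is one of the simplest quantum effects in the
theory, and it produces a trace anomaly. Manvelyan and R\"uhl \cite{MR1,MR2}
calculated it to first order in a transversal Fronsdal field $h^{(\ell)}$ of
even spin. For unit radius their result, in the form given in \cite{MR3}, is
\begin{equation}\label{MR}
\langle\tr J^{(\ell)}\rangle=
\frac{\binom{2\ell}{\ell}}{2^{\ell+4}\pi^2\,\ell\,(4\ell^2-1)}
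\prod_{m=0}^{\ell-2}\bigl[\Box+\ell-m(m+1)\bigr]\;\tfrac12\tr\mathcal F .
\end{equation}
Here $\mathcal F$ is the Fronsdal tensor, and
$\frac12\tr\mathcal F=(\Box-\ell^2+1)\,\tr h^{(\ell)}$ for a transversal field.

The article \cite{MR2} left open the classification of the finite
counterterms, and with it the question of which part of (\ref{MR}) is
physical. In \cite{MR3} the same authors showed that for $\ell=4$ squares of
linearized Ricci tensors cancel (\ref{MR}) entirely, and they argued that the
mechanism is not special to this spin. Recent work has turned to the anomaly
of second order in the fields, in flat space \cite{KM}.

The counterterms of \cite{MR3} are required to be invariant only under the
linearized gauge transformations. The scalar action has a nonlinear gauge
symmetry, described by Segal \cite{Segal} and by Bekaert, Joung and Mourad
\cite{BJM}, and this symmetry survives quantization. We use their operator
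formulation in a space of even dimension $D=2n\geq4$ and constant
curvature\footnote{The signature is Euclidean and $R=D(D-1)\kappa$. Thus
$\kappa=-1/L^2$ for $AdS_D$ and $\kappa=1/L^2$ for the sphere. Integrals
include $\sqrt g$. We write $\tr$ for the trace of a tensor and $\Tr$ for the
trace of an operator.} $\kappa$:
\begin{equation}
S_{cl}=\tfrac12\int\sigma H\sigma ,\qquad H=H_0+h ,\qquad
H_0=-\Box+n(n-1)\kappa .
\end{equation}
The source $h$ is an arbitrary symmetric differential operator with compactly
supported coefficients. It is a sum of terms
$h^{(\ell)\mu_1\dots\mu_\ell}\nabla_{\mu_1}\cdots\nabla_{\mu_\ell}+\dots$ with
$\ell=0,2,4,\dots$, where the dots make each term symmetric. Redefinitions of
$\sigma$ by differential operators induce the gauge and Weyl transformations
\begin{equation}\label{sym}
\delta_\epsilon H=[\epsilon,H],\quad \epsilon^T=-\epsilon;\qquad\qquad
\delta_\omega H=\{\omega,H\},\quad \omega^T=\omega .
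\end{equation}
If we contract all indices with a tangent vector $a^\mu$, their leading terms
are the familiar
$\delta h^{(\ell)}=2(a\nabla)\epsilon^{(\ell-1)}-2a^2\omega^{(\ell-2)}$.

The effective action $W=\frac12\log\det H$ is renormalized so that
$\delta_\epsilon W=0$. Its Weyl variation
\begin{equation}
\delta_\omega W=\cA_0(\omega)+\cA(\omega,h)+O(h^2)
\end{equation}
is the anomaly. The term $\cA_0$ gives the vacuum expectation values of the
traces of the currents. A parameter $\omega$ of rank $k=\ell-2$ measures the
trace of the spin $\ell$ current. For a transversal traceless (TT) tensor
$\phi$ of rank $k$ we use the notation
\begin{equation}\label{not}
\hat\phi=\phi^{\mu_1\dots\mu_k}\nabla_{\mu_1}\cdots\nabla_{\mu_k},\qquad
\cL_m\phi=\bigl(-\Box+\kappa\,[\,k-m(m+D-1)\,]\bigr)\phi .
\end{equation}

In this article we prove three statements.
\begin{itemize}
\item[(I)] \emph{There is a gauge invariant scheme with $\cA_0=0$ in which
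$\cA$ has the closed form (\ref{main}) for all fields and parameters. For a
pure trace field, with $\omega$ and $\phi$ TT of even rank $k$, it reads}
\begin{equation}\label{pure}
\cA\bigl(\hat\omega,\{\hat\phi,H_0\}\bigr)=
\frac{2\,(-1)^n\,k!\,(n+k)!}{2^k(4\pi)^n(2n+2k+1)!}
\int\omega\cdot\cL_{k+1}\prod_{m=1-n}^{k-1}\cL_m\,\phi .
\end{equation}
\item[(II)] \emph{No gauge invariant local counterterm changes the coefficient
of the highest power of $\Box$ in (\ref{pure}). Hence the anomaly cannot be
removed, for any even spin $\ell\geq2$ and any even $D\geq4$.}
\item[(III)] \emph{For $D=4$ the whole expression (\ref{pure}) is the same in
every gauge invariant scheme with $\cA_0=0$, and it coincides with
(\ref{MR}).}
\end{itemize}
Counterterms obey the usual power counting, which is stated in Section 4.

The closest earlier results, apart from \cite{MR1,MR2,MR3}, are those of
\cite{BJM}. There the anomaly in flat space is identified with a heat kernel
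coefficient and the quadratic parts of these coefficients are computed, so the
limit $\kappa=0$ of (I) can be extracted from that work. A covariant algorithm
for heat coefficients of general operators is given in \cite{BS}, and scalar
and metric perturbations of the sphere are treated to second order in
\cite{sphere}. To our knowledge (I) in curved space for general spin and
dimension, (II), and the uniqueness in (III) are new. As checks we will recover
(\ref{MR}) with its coefficient and known spin two coefficients in four and six
dimensions.

\section{Loop function and Ward identities for all spins}

The anomaly is local, so we calculate it on the unit sphere and continue in
$\kappa$ afterwards. On the sphere $H_0=N^2-\frac14$, where $N$ takes the
values $n-\frac12,n+\frac12,\dots$, with spectral projectors $\Pi_N$. We
replace the propagator $H^{-1}$ by
\begin{equation}
f_\nu(H)=\frac{\Gamma(N+\frac12-\nu)}{\Gamma(N+\frac12+\nu)},\qquad
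N=\sqrt{H+\tfrac14}\,.
\end{equation}
Then $f_1=H^{-1}$, and for $r=0,1,2,\dots$
\begin{equation}\label{rec}
Hf_\nu=f_{\nu-1}+\nu(\nu-1)f_\nu ,\qquad
f_{-r}=g_r(H):=\prod_{i=0}^{r-1}\bigl[H-i(i+1)\bigr] .
\end{equation}

The reason for this choice is that $f_\nu(H_0)$ is the conformal intertwining
operator \cite{Beckner}. Its kernel is a pure power of the chordal distance
$u=1-X\cdot Y$, where $X,Y$ are unit vectors in $\mathbb R^{D+1}$:
\begin{equation}
f_\nu(H_0)(X,Y)=\frac{\Gamma(n-\nu)}{2^{n+\nu}\pi^n\Gamma(\nu)}\,u^{\nu-n}.
\end{equation}
For large $\mathrm{Re}\,\nu$ it vanishes at $X=Y$ together with any given
number of derivatives. By analytic continuation all tadpoles vanish:
\begin{equation}\label{tad}
\Tr\bigl(O f_\nu(H_0)\bigr)=0\qquad\text{for every differential operator }O .
\end{equation}

We define the regularized action as a formal series in $h$ by
\begin{equation}
\delta W_\nu=\tfrac12\Tr\bigl(f_\nu(H)\,\delta H\bigr),\qquad W_\nu[H_0]=0 .
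\end{equation}
Each term converges for large non-integer $\mathrm{Re}\,\nu$, because
$\Pi_Nh\Pi_{N'}$ grows polynomially in $N$ and decreases faster than any power
of $|N-N'|$. Since $W_\nu$ is the trace of a function of $H$, it is exactly
gauge invariant.

We need two properties of each term in the expansion of $\Tr(Of_\nu(H))$ in
$h$:
\begin{itemize}
\item[(a)] at $\nu=1,\dots,n-1$ it has at most a simple pole, with a local
residue;
\item[(b)] at $\nu=0,-1,-2,\dots$ it is regular and its value is local.
\end{itemize}
Both follow from Stirling's series
$f_\nu\sim\sum_{i\geq0}c_i(\nu)(H+\frac14)^{-\nu-i}$, in which $c_0=1$ and the
$c_i$ are polynomials. After sufficiently many terms the remainder gives a
convergent trace, holomorphic near the point considered. The function
$\Tr\,O(H+\frac14)^{-z}$ is the Mellin transform of a heat trace. Duhamel's
formula reduces its expansion in $h$ to traces $\Tr(O'e^{-tH_0})$. At first
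order, for example,
\begin{equation}\label{duh}
\delta_he^{-tH}\sim\sum_{m\geq0}\frac{(-t)^{m+1}}{(m+1)!}
\bigl(\mathrm{ad}_{H_0}^{\,m}h\bigr)\,e^{-tH_0},
\end{equation}
and the series is asymptotic because each commutator raises the order by only
one. These traces have expansions in integer powers of $t$ with local
coefficients \cite{Gilkey}. So the Mellin transform has only simple poles, at
positive integers $z$, and both its residues and its values at $z=0,-1,\dots$
are local. This proves (a). At $\nu=-r$ the coefficients $c_i$ with $i>r$ and
the remainder vanish. This cancels the poles and proves (b).

The second variation of $W_\nu$ is $\frac12B_{f_\nu}$, where the \emph{loop
function} is
\begin{equation}\label{B}
B_f(h,h')=\Tr\bigl(h\,\delta_{h'}f(H)\bigr)
=\sum_{N,N'}\Tr\bigl(h\,\Pi_N\,h'\,\Pi_{N'}\bigr)\,\frac{f(N)-f(N')}{N^2-N'^2}.
\end{equation}
For $N=N'$ the quotient means $df/dH$. Put $\sH O=\frac12\{H_0,O\}$, and let
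$f$ be $f_\nu$ times a polynomial in $H$. Then we have the Ward identities
\begin{equation}\label{ward}
B_f([O,H_0],h)=0,\qquad B_f(\sH h,h')=B_f(h,\sH h')=B_{Hf}(h,h') .
\end{equation}
Indeed, by (\ref{B}) the first expression equals $\Tr([h,O]f(H_0))$. In the
second identity the two sides differ by $\frac12\Tr(\{h,h'\}f(H_0))$. Both
traces vanish by (\ref{tad}).

These identities reduce all fields to TT fields. On a compact manifold every
symmetric tensor is the sum of a gradient, a multiple of $a^2$ and a TT tensor
\cite{DS}. We apply this to the leading coefficient of a symmetric operator and
use induction on its order. The result is a finite sum
\begin{equation}\label{dec}
h=[\epsilon,H_0]+\sum_{k\ \mathrm{even}}\ \sum_{r\geq0}\sH^r\hat\phi_{k,r},
\qquad \phi_{k,r}\ \text{TT of rank }k .
\end{equation}
The same decomposition holds for $\omega$.

The TT loop can in turn be reduced to a scalar loop. A TT eigentensor of rank
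$k$ has $-\Box=j(j+D-1)-k$ with $j\geq k$, and its Cartesian components in
$\mathbb R^{D+1}$ are spherical harmonics of degree $j$ \cite{RO}. As the
tensor is tangent and traceless, $\hat\phi$ acts as
$\phi^{A_1\dots A_k}\partial_{A_1}\cdots\partial_{A_k}$. As it is transversal,
$\hat\phi$ is symmetric for even $k$.

Let $G_1,G_2$ be kernels which are polynomials in $\xi=X\cdot Y$, and write
$\omega(X;Y)=\omega_{A_1\dots A_k}(X)Y^{A_1}\cdots Y^{A_k}$. For even ranks
$k\leq k'$ of $\omega$ and $\phi$, choose a polynomial $\Phi(\xi)$ with
$\Phi^{(k')}=G_1^{(k)}G_2^{(k')}$. Then
\begin{align}
\Tr(\hat\omega\,G_1\hat\phi\,G_2)
&=\iint\omega(X;Y)\,\phi(Y;X)\,G_1^{(k)}G_2^{(k')}
=\iint\omega(X;Y)\,\hat\phi_Y\Phi\nonumber\\
&=\iint\Phi\;\hat\phi_Y\,\omega(X;Y)
=\delta_{kk'}\,k!\iint\Phi(\xi)\;\omega(X)\cdot\phi(Y).\label{shift0}
\end{align}
The last integral is $\int\omega\cdot\phi$ times the eigenvalue of the kernel
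$\Phi$ on harmonics of degree $j$.

Now label the projectors by the half dimension $n$. They satisfy
$\partial_\xi\Pi_N^{(n)}=2\pi\,\Pi_N^{(n+1)}$, see (\ref{proj}). So this
eigenvalue is $(2\pi)^{-k}$ times the eigenvalue of $\Phi^{(k)}$ on harmonics
of degree $j-k$ in dimension $D+2k$. For $G_1=\Pi_N$ and $G_2=\Pi_{N'}$ we have
$\Phi^{(k)}=(2\pi)^{2k}\Pi_N^{(n+k)}\Pi_{N'}^{(n+k)}$. Inserting this in
(\ref{B}) we obtain
\begin{equation}\label{shift}
B_{f_\nu}(\hat\omega,\hat\phi)=\delta_{kk'}\,k!\,(2\pi)^k\,
M^{(n+k)}_{j-k}(\nu)\int\omega\cdot\phi .
\end{equation}
Here $M_j^{(n)}(\nu)$ is the eigenvalue of $B_{f_\nu}$ on scalar harmonics of
degree $j$ on $S^{2n}$. Thus \emph{the loop of rank $k$ is the scalar loop in
$D+2k$ dimensions}.

\section{Renormalized trace in any even dimension}

The renormalized action $W$ is the finite part of $W_\nu$ at $\nu=1$. The Weyl
variation of the regularized action is
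\begin{equation}
\delta_\omega W_\nu=\Tr\bigl(\omega Hf_\nu(H)\bigr).
\end{equation}
By (\ref{rec}), (a) and (b) it is regular and local at $\nu=1$. Therefore the
pole of $W_\nu$ is Weyl invariant, $\cA_0=0$ by (\ref{tad}), and
\begin{equation}\label{A}
\cA(\omega,h)=\lim_{\nu\to1}B_{Hf_\nu}(\omega,h).
\end{equation}

To define this scheme in $AdS$ we expand $f_\nu$ in the powers $H^{-\nu-i}$.
All coefficients except the first vanish at $\nu=1$. Hence, up to a constant,
\begin{equation}\label{zeta}
W=-\tfrac12\zeta_H'(0)+\sum_{i\geq1}\beta_i\,\kappa^iA_{n-i}[H],\qquad
\Tr\,e^{-tH}\sim\sum_{m}t^{m-n}A_m[H],
\end{equation}
where $\zeta_H(z)=\Tr H^{-z}$ and the $\beta_i$ are numbers. Negative $m$ occur
because $h$ has arbitrary order, but only finitely many terms contribute to a
given vertex. Formula (\ref{zeta}) makes sense for either sign of $\kappa$, and
its anomaly is a local expression polynomial in $\kappa$. The calculation on
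the sphere therefore determines it in $AdS$.\footnote{A change of the boundary
condition in $AdS$ adds a smooth solution of the wave equation to the
propagator. The new terms contain no closed loop of singular propagators. They
need no subtraction and do not contribute to the anomaly.}

It remains to find the scalar loop. Define
\begin{equation}\label{m}
m_j^{(n)}(\nu)=\frac{(-1)^n\sqrt\pi}{2(4\pi)^n}\,
\frac{\Gamma(1-\nu)}{\Gamma(n+\frac12-\nu)}\,
\frac{\Gamma(\frac j2+n-\nu)\,\Gamma(\frac j2+n-\frac12)}
{\Gamma(\frac{j+1}2+\nu)\,\Gamma(\frac j2+1)} .
\end{equation}
In Appendix A we prove that \emph{for all $n\geq1$ and $j\geq0$ the difference
$M_j^{(n)}-m_j^{(n)}$ vanishes at $\nu=0,-1,-2,\dots$ and is regular at
$\nu=1,\dots,n-1$}. This is all that the local terms require. The duplication
formula for the Gamma function gives
\begin{align}
M_j^{(n)}(-r)&=\frac{(-1)^n\,r!\,(n+r-1)!}{(4\pi)^n(2n+2r-1)!}\,
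\frac{\Gamma(j+2n-1)}{\Gamma(j+1)}\prod_{i=0}^{r-1}(j-1-2i)(j+2n+2i),\\
\Res_{\nu=1}M_j^{(n)}&=-\frac{(-1)^n\,(n-2)!}{(4\pi)^n(2n-3)!}\,
\frac{\Gamma(j+2n-2)}{\Gamma(j+2)}\qquad(n\geq2).
\end{align}

We substitute $n\to n+k$ and $j\to j-k$ according to (\ref{shift}). The
operator $\cL_m$ of (\ref{not}) has the eigenvalue $(j-m)(j+m+D-1)$, so all
factors combine into products of the $\cL_m$. On TT fields of even rank $k$ the
loop function takes the value $\cT_{k,r}$ at $\nu=-r$ and has the pole
$\cK_k/(1-\nu)$ at $\nu=1$, where
\begin{align}
\cT_{k,r}&=\frac{(-1)^nk!}{2^k(4\pi)^n}\,\frac{r!\,(n+k+r-1)!}{(2n+2k+2r-1)!}
\prod_{m=1-n}^{k-1}\cL_m\ \prod_{i=0}^{r-1}\cL_{k+1+2i},\label{T}\\
\cK_k&=\frac{(-1)^nk!}{2^k(4\pi)^n}\,\frac{(n+k-2)!}{(2n+2k-3)!}
\prod_{m=1-n}^{k-2}\cL_m .\label{K}
\end{align}
The operator $\cK_k$ is the conformal higher spin wave operator. Its
factorization is known \cite{MR1,fact}.

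Finally we take the limit (\ref{A}). By (\ref{rec}),
$Hg_r(H)f_\nu=f_{\nu-r-1}+\rho(H,\nu)f_\nu$ with the polynomial
\begin{equation}
\rho(H,\nu)=Hg_r(H)-\prod_{i=0}^{r}\bigl[H-(\nu-i)(\nu-i-1)\bigr],
\end{equation}
which vanishes identically at $\nu=1$. The terms of $\rho$ that contain $H$
drop out in the limit, because $B_{H^sf_\nu}$ is regular at $\nu=1$ for
$s\geq1$. The remaining term $\rho(0,\nu)$ multiplies the pole. It equals
$\nu(\nu-1)$ for $r=0$ and has a double zero at $\nu=1$ for $r\geq1$.

We now restore $\kappa$, so that $g_r(H)=\prod_{i<r}[H-\kappa\,i(i+1)]$. For
two polynomials $p,q$ write $pq=\sum_rb_rg_r$. Using (\ref{ward}) we arrive at
\emph{the anomalous trace}
\begin{equation}\label{main}
\boxed{\ \cA\bigl(p(\sH)\hat\omega,\;q(\sH)\hat\phi\bigr)=
\int\omega\cdot\Bigl[\sum_{r\geq0}b_r\,\cT_{k,r}-b_0\,\kappa\,\cK_k\Bigr]\phi\ }
\end{equation}
for TT tensors $\omega,\phi$ of the same even rank $k$. Different ranks do not
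mix, and $\cA$ vanishes if either argument is of the form $[\epsilon,H_0]$. By
(\ref{dec}) this determines $\cA$ completely, including longitudinal parts,
multiple traces and the mixing of different spins. The choice $p=1$, $q=2H$
gives $2\cT_{k,1}$, which is (\ref{pure}). This proves (I).

\section{Counterterms and uniqueness of the trace anomaly}

A \emph{counterterm} is a formal series $S=S_1(h)+\frac12S_2(h,h)+\dots$ of
integrals of covariant local expressions, with $\delta_\epsilon S=0$. Power
counting means that only non-negative powers of $\kappa$ occur when
$h^{(\ell)}$ is given the mass dimension $2-\ell$. So the part of $S_2$ which
couples $h^{(\ell)}$ to $h^{(\ell')}$ has at most $D-4+\ell+\ell'$ derivatives.
Adding $S$ to $W$ changes the linear anomaly by
\begin{equation}\label{change}
S_2(\{\omega,H_0\},h)+S_1(\{\omega,h\}).
\end{equation}

Examples are the residues
\begin{equation}
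S^{(i)}=\kappa^{i-1}\Res_{\nu=i}W_\nu,\qquad i=1,\dots,n-1 .
\end{equation}
They are combinations of the heat coefficients $A_m$ and thus exist for either
sign of $\kappa$. By (\ref{tad}) they have no linear term. By (\ref{m}) the
restriction of $S_2^{(i)}$ to the scalar field $h^{(0)}$, which we call its
\emph{scalar kernel}, is a polynomial in $\Box$ of degree exactly $n-1-i$. The
first of them, $S^{(1)}$, is the Weyl invariant logarithmic divergence.

We will use only two consequences of gauge invariance. At first order in $h$,
\begin{equation}\label{c1}
S_2([\epsilon,H_0],h)+S_1([\epsilon,h])=0 .
\end{equation}
At second order we choose an $\epsilon$ which, near the supports of the fields,
is a polynomial in the Killing vectors. There $[\epsilon,H_0]=0$, so $S_3$
drops out by locality and
\begin{equation}\label{c2}
S_2([\epsilon,h],h')+S_2(h,[\epsilon,h'])=0 .
\end{equation}
This is the usual global symmetry condition of the Noether procedure. It mixes
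different spins, and it is the condition that an analysis of a single
linearized field does not see. In Appendix B we show that \emph{in flat space a
local covariant solution of (\ref{c1}) and (\ref{c2}) with $S_1=0$ is
determined by its scalar kernel}.

To apply this in curved space we shrink the fields to a point. In normal
coordinates we replace $h^{(\ell)}(x)$ by $\delta^{\ell-2}h^{(\ell)}(x/\delta)$
and let $\delta\to0$. A term of $S_2$ with $N_\partial$ derivatives is of order
$\delta^\gamma$, where $\gamma=D-4+\ell+\ell'-N_\partial\geq0$, while
$S_1=O(\delta^{D-2})$. The flat Killing vectors are limits of rescaled curved
ones. Hence, if $\delta^{-\gamma}S_2$ has a limit, this limit obeys the flat
version of (\ref{c2}). It also obeys (\ref{c1}) without the $S_1$ term, provided
that $\gamma=0$ or $S_1=0$.

First take an arbitrary counterterm and $\gamma=0$. The limit of $S_2$ has a
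scalar kernel proportional to $\Box^{n-2}$. By Appendix B it is a multiple of
the limit of $S_2^{(1)}$, and so it is Weyl invariant. Therefore
(\ref{change}) tends to zero as $\delta\to0$. The term $\Box^{n+k}$ in
(\ref{pure}) is scale invariant and has a nonzero coefficient, so no
counterterm can alter it. This proves (II).

Next let $S_1=0$ and suppose that the scalar kernel of $S_2$ vanishes. If $S_2$
were nonzero, the smallest $\gamma$ occurring in it would give a nonzero flat
solution with vanishing scalar kernel, which is impossible. Thus $S_2$ is
determined by its scalar kernel also in curved space. This kernel is a
polynomial in $\Box$ of degree at most $n-2$, and the kernels of the $S^{(i)}$
form a basis of such polynomials. So $S_2$ is a combination of the $S_2^{(i)}$.

Finally we admit a linear term which preserves $\cA_0=0$, that is,
$S_1(\{\omega,H_0\})=0$. A covariant linear functional is a sum of integrals of
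the complete traces of the $h^{(\ell)}$. Taking $\omega$ of order $0,2,4,\dots$
we fix successively the coefficients for $\ell=2,4,\dots$. Hence $S_1$ is
determined by its value on $h^{(0)}$, which is a shift of
$\langle\sigma^2\rangle$.

Such a shift is produced by the heat coefficient
$A_{n-1}=\Res_{z=1}\Tr H^{-z}$. Its Weyl variation is
\begin{equation}\label{an}
\delta_\omega A_{n-1}=-2\Res_{\nu=1}\Tr\bigl(\omega f_\nu(H)\bigr)
=-2\Res_{\nu=1}B_{f_\nu}(\omega,h)+O(h^2),
\end{equation}
with no term of order zero. Its term linear in $h^{(0)}$ is proportional to
$\Res_{z=2}\Tr H_0^{-z}$. This residue is nonzero, because the multiplicities
on the sphere are proportional to $Ng_{n-1}(H_0)$ and $g_{n-1}$ has a simple
zero at the origin. Subtracting a multiple of $\kappa A_{n-1}$ therefore brings
us back to $S_1=0$.

We conclude that \emph{the general counterterm preserving $\cA_0=0$ is, up to a
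constant,}
\begin{equation}\label{class}
S=\eta_0\,\kappa A_{n-1}+\sum_{i=1}^{n-1}\eta_i\,S^{(i)}+O(h^3),
\end{equation}
\emph{with $D/2$ constants $\eta_i$ for all spins together.} Their effect on the
anomaly is explicit:
\begin{itemize}
\item By (\ref{an}), $\eta_0$ changes only the coefficient of
$b_0\kappa\cK_k$ in (\ref{main}). This term is absent from (\ref{pure}).
\item The constant $\eta_1$ is the renormalization scale and does not change the
anomaly.
\item For $i\geq2$, $\eta_i$ adds a multiple of $\Res_{\nu=i}B_{Hf_\nu}$, which
is given by (\ref{rec}), (\ref{shift}) and (\ref{m}).
\end{itemize}
For $D=4$ the last case does not occur. This proves the uniqueness in (III).

Now we compare with the known results, beginning with spin two. For $D=4$ and
$k=0$, formula (\ref{pure}) becomes
\begin{equation}
\cA(\omega,\{\phi,H_0\})=\frac1{480\pi^2}\int\omega\,
(\Box+4\kappa)(\Box-2\kappa)\phi .
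\end{equation}
The corresponding change of the metric is $\delta g=-2\phi g$. It gives
$\delta R=6(\Box+4\kappa)\phi$, and $\delta E_4=4\kappa\,\delta R$ for the Euler
density. So we obtain exactly the variation of the standard heat coefficient
$\frac1{16\pi^2}\bigl(-\frac1{360}E_4+\frac1{180}\Box R\bigr)$ \cite{Gilkey}.

For $D=6$ and $k=0$ the leading term of (\ref{pure}) is
$\frac1{420}(4\pi)^{-3}\Box^3\phi$. The heat coefficient of the conformal
Laplacian contains
$(4\pi)^{-3}(\frac1{280}-\frac1{300})\Box^2R$ \cite{Gilkey}, and
$\delta R=10\,\Box\phi+\dots$, so the two agree.

For general even $\ell$ in $AdS_4$, with $\kappa=-1$, formula (\ref{T}) gives
\begin{equation}\label{T4}
\cT_{\ell-2,1}=\frac{(\ell-2)!\,\ell!}{2^{\ell+2}\pi^2(2\ell+1)!}\,
(\Box-\ell^2)\prod_{m=0}^{\ell-2}\bigl[\Box+\ell-m(m+1)\bigr].
\end{equation}
The coupling used in \cite{MR1,MR2} is $\frac1\ell\int h^{(\ell)}J^{(\ell)}$ with
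\[
J^{(\ell)}=\tfrac12\sum_{s=0}^{\ell}(-1)^s\tbinom{\ell}{s}^2
(a\nabla)^{\ell-s}\sigma\,(a\nabla)^s\sigma+\dots
\]
After partial integration it corresponds to an operator with leading
coefficient $\frac1\ell\binom{2\ell}{\ell}h^{(\ell)}$. In this normalization
the pure trace field $h^{(\ell)}=a^2\phi$, with $\phi$ TT, is represented by
$-\frac1\ell\binom{2\ell}{\ell}\sH\hat\phi$. The second variation of $W$ on
this field equals $\frac1\ell\int\phi\cdot\langle\tr J^{(\ell)}\rangle$.
Therefore
\begin{equation}\label{trJ}
\langle\tr J^{(\ell)}\rangle=\frac1{2\ell}\binom{2\ell}{\ell}^2\cT_{\ell-2,1}\,\phi .
\end{equation}

On the same field the Fronsdal operator of \cite{MR2} gives
\[
\mathcal F=a^2(\Box-\ell^2-2\ell+2)\phi+2(\ell-1)(a\nabla)^2\phi .
\]
Let $\Box_a$ be the Laplacian in $a$. With $\Box_a(a^2\phi)=4\ell\phi$ and
$\Box_a(a\nabla)^2\phi=2[\Box-\ell(\ell-2)]\phi$ we find
\begin{equation}\label{trF}
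\tfrac12\tr\mathcal F=\frac{2(2\ell-1)}{\ell(\ell-1)}\,(\Box-\ell^2)\phi .
\end{equation}
Inserting (\ref{T4}) and (\ref{trF}) in (\ref{trJ}) we obtain precisely
(\ref{MR}), including the coefficient. This completes the proof of (III).

\section*{Conclusions}

We have found the linear trace anomaly of the higher spin currents of a
conformal scalar in closed form, for all even spins, all components of the
fields and all even dimensions $D\geq4$. The gauge invariant counterterms which
keep the vacuum traces zero are given to second order by (\ref{class}). This
answers the classification question of \cite{MR2}. In $AdS_4$ the polynomial
(\ref{MR}) \emph{has no trivial part}. All of its coefficients are scheme
independent, and not only the lowest one singled out in \cite{MR2}.

This does not contradict the calculation of \cite{MR3}. It shows that the
counterterm found there for spin four has no completion invariant under
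(\ref{sym}). The same is true of $\int R^2$, so in the presence of the higher
spin symmetry even the coefficient $\frac1{180}$ of $\Box R$ is fixed.

Our statements concern the first order in the external fields and the standard
nonlinear gauge symmetry (\ref{sym}). We have not calculated the anomaly of
second order, and we do not claim an interpretation of (\ref{main}) as a
characteristic class.

\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we prove the statement following (\ref{m}). The properties (a), (b) and
the identities (\ref{tad}), (\ref{ward}) hold also for $n=1$. Put
$\alpha=n-\frac12$. The projectors on $S^{2n}$ are Gegenbauer polynomials,
\begin{equation}\label{proj}
\Pi_N^{(n)}(\xi)=\frac{\Gamma(\alpha)\,N}{2\pi^{\alpha+1}}\,C^\alpha_{N-\alpha}(\xi),
\qquad \partial_\xi C_l^\alpha=2\alpha\,C_{l-1}^{\alpha+1}.
\end{equation}
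Expand their pointwise product as
$\Pi_N\Pi_{N'}=\sum_jP_j^{(n)}(N,N')\,\Pi_{j+\alpha}$. Then
\begin{equation}\label{Msum}
M_j^{(n)}(\nu)=\sum_{N,N'}P_j^{(n)}(N,N')\,\frac{f_\nu(N)-f_\nu(N')}{N^2-N'^2}.
\end{equation}
With $x=\frac12(N+N')$, $y=\frac12(N-N')$ and $b=\frac j2$, Dougall's
linearization formula \cite{DLMF} reads
\begin{equation}
P_j^{(n)}=\frac{j!\,NN'}{2\pi^{\alpha+1}\Gamma(\alpha)\Gamma(j+2\alpha)}\,
\frac{\Gamma(x+b+\alpha)\,\Gamma(x-b)}{\Gamma(x+b+1)\,\Gamma(x-b-\alpha+1)}
\prod_\pm\frac{\Gamma(b\pm y+\alpha)}{\Gamma(b\pm y+1)}
\end{equation}
if $b\pm y$ and $x-b-\alpha$ are non-negative integers. Otherwise
$P_j^{(n)}=0$.

Introduce the polynomial
\begin{equation}
Q(c)=(x^2-c^2)(c^2-y^2)=c^2\Bigl(\frac{N^2+N'^2}{2}-c^2\Bigr)-\frac{(N^2-N'^2)^2}{16}.
\end{equation}
Taking ratios of Gamma functions we get
\begin{align}
\pi\alpha\,(j+2\alpha)(j+2\alpha+1)\,P_j^{(n+1)}&=Q(b+\alpha)\,P_j^{(n)},\\
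\pi\alpha\,(j+1)(j+2)\,P_j^{(n+1)}&=Q(b+1)\,P_{j+2}^{(n)} .
\end{align}
These relations hold for all $N,N'$. The supports of the two sides differ only
at $x=b+\alpha$ in the first relation and at $|y|=b+1$ in the second, and there
$Q$ vanishes.

We insert them in (\ref{Msum}). By (\ref{ward}) the term $(N^2-N'^2)^2$
contributes nothing, and the factor $\frac12(N^2+N'^2)$ replaces $f_\nu$ by
$N^2f_\nu=f_{\nu-1}+w^2f_\nu$, where $w=\nu-\frac12$. Thus
\begin{align}
M_j^{(n+1)}(\nu)&=\frac{b+\alpha}{4\pi\alpha(b+\alpha+\frac12)}
\Bigl[M_j^{(n)}(\nu-1)-\bigl((b+\alpha)^2-w^2\bigr)M_j^{(n)}(\nu)\Bigr],\label{R1}\\
M_j^{(n+1)}(\nu)&=\frac{b+1}{4\pi\alpha(b+\frac12)}
\Bigl[M_{j+2}^{(n)}(\nu-1)-\bigl((b+1)^2-w^2\bigr)M_{j+2}^{(n)}(\nu)\Bigr].\label{R2}
\end{align}
The function (\ref{m}) satisfies the same two equations, as one sees by
inserting
\begin{gather}
\frac{m_j^{(n)}(\nu-1)}{m_j^{(n)}(\nu)}=\frac{(1-\nu)(b+\alpha-w)(b+w)}{\alpha+1-\nu},
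\qquad
\frac{m_{j+2}^{(n)}}{m_j^{(n)}}=\frac{(b+\alpha-w)(b+\alpha)}{(b+1+w)(b+1)},\nonumber\\
\frac{m_j^{(n+1)}}{m_j^{(n)}}=-\frac{(b+\alpha-w)(b+\alpha)}{4\pi(\alpha+1-\nu)} .
\end{gather}
Hence so does the difference $e_j^{(n)}=M_j^{(n)}-m_j^{(n)}$.

The initial values come from the point $\nu=n-1$. For scalar fields
$\phi,\phi'$ the only term of the loop which diverges there is the first term
of the expansion (\ref{duh}), namely
$-\nu\,\Tr(\phi\phi'(H_0+\frac14)^{-\nu-1})$. By Weyl's law,
\begin{equation}
M_j^{(n)}(\nu)=-\frac{\nu}{(4\pi)^n\,\Gamma(n)\,(\nu+1-n)}+\dots
\end{equation}
The omitted terms are regular at $\nu=n-1$. For $n=1$ they vanish at $\nu=0$,
since $f_0=1$. The function (\ref{m}) has the same value $-1/4\pi$ for $n=1$
and the same residue for $n\geq2$. So $e_j^{(1)}(0)=0$, and $e_j^{(n)}$ is
regular at $\nu=n-1$.

Let $n=1$ and suppose that $e_j^{(1)}(-r)=0$ for all $j$. Equating (\ref{R1})
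and (\ref{R2}) at $\nu=-r$ we obtain
\begin{equation}
(j+1)^2\,e_j^{(1)}(-r-1)=(j+2)^2\,e_{j+2}^{(1)}(-r-1).
\end{equation}
By (b), $M_j^{(1)}(-r-1)$ is the eigenvalue of an invariant differential
operator, so $e_j^{(1)}(-r-1)$ is a polynomial in $j$. The last equation shows
that this polynomial is bounded on the even integers. It is therefore constant,
and by the same equation it is zero. By induction $e_j^{(1)}$ vanishes at all
non-positive integers, and (\ref{R1}) extends this to every $n$.

For the poles we use induction on $i\geq1$. The difference $e_j^{(n)}$ is
regular at $\nu=i$ for $n=i+1$. Equation (\ref{R1}) carries this from $n$ to
$n+1$, because $e_j^{(n)}$ is already known to be regular at $\nu=i-1$. This
completes the proof.

\section*{Appendix B}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

We solve (\ref{c1}) and (\ref{c2}) in flat space with $S_1=0$. Let $h(q,p)$ be
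the Fourier transformed Weyl symbol of $h$, that is, its matrix element between
the momenta $p_{1,2}=p\pm q/2$. Symmetric operators have symbols even in $p$,
and antisymmetric operators have odd ones. By locality and translation
invariance
\begin{equation}
S_2(h,h')=\int d^Dq\ \Lambda_q\bigl(h(q,\cdot),h'(-q,\cdot)\bigr),
\end{equation}
where $\Lambda_q$ is a bilinear form on even polynomials in $p$ whose entries
are polynomials in $q$.

First take for $\epsilon$ an odd polynomial $g(p)$. Then $[\epsilon,h]=g_qh$
with $g_q(p)=g(p_1)-g(p_2)$, and (\ref{c2}) becomes
$\Lambda_q(g_qh,h')=\Lambda_q(h,g_qh')$. For $q\neq0$ the map
$g\mapsto g_q=2\sinh(\frac12q\cdot\partial_p)\,g$ takes the odd polynomials onto
the even ones. Therefore
\begin{equation}
\Lambda_q(h,h')=\lambda_q(hh'),\qquad \lambda_q=\Lambda_q(1,\cdot).
\end{equation}
The symbol of $[\epsilon,H_0]$ is $-2(q\cdot p)\,\epsilon(q,p)$. So by
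(\ref{c1}), $\lambda_q$ vanishes on multiples of $q\cdot p$. By rotation
invariance we may then average over the directions of $p$ orthogonal to $q$. It
follows that $\lambda_q$ is determined by the polynomials
\begin{equation}
F_r(t)=\lambda_q(\mu^r),\qquad t=q^2,\qquad
\mu=\tfrac12(p_1^2+p_2^2)=p^2+\tfrac t4 .
\end{equation}
The scalar kernel is $F_0$.

Next let $e$ be a complex null vector. We take the operator
$\epsilon=v\cdot\partial_p+\frac12\,\mathrm{div}\,v$ in momentum space, with
\begin{equation}
v(p)=p^2(e\cdot p)\,e-(e\cdot p)^2p,\qquad v\cdot p=0,\qquad
\mathrm{div}\,v=-D\,(e\cdot p)^2 .
\end{equation}
Its symbol is proportional to
$(e\cdot p)\,e^\alpha p^\beta(x_\alpha p_\beta-x_\beta p_\alpha)$, so it is an
antisymmetric polynomial in the Killing vectors. Write $v_i=v(p_i)$. Under this
transformation the product $\Psi=h(q,p)h'(-q,p)$ changes by
$\sum_i\partial_{p_i}\!\cdot(v_i\Psi)$. We choose $\Psi=\chi(q)\mu^r$ with
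arbitrary $\chi$ and use $v_i\cdot p_i=0$. Then (\ref{c2}) gives
\begin{equation}\label{div}
\frac{\partial}{\partial q^\alpha}\,\lambda_q\bigl((v_1-v_2)^\alpha\mu^r\bigr)
=\lambda_q\bigl((\mathrm{div}\,v_1+\mathrm{div}\,v_2)\,\mu^r\bigr).
\end{equation}

Under $\lambda_q$ we can replace $p_\alpha p_\beta$ by
$y\,(\delta_{\alpha\beta}-q_\alpha q_\beta/t)$, where now $y=p^2/(D-1)$. With
$s=e\cdot q$ this leads to
\begin{align}
v_1-v_2&\ \to\ s\,(\mu-2y)\,e-s^2\Bigl(\frac14-\frac{3y}{t}\Bigr)q,\\
\mathrm{div}\,v_1+\mathrm{div}\,v_2&\ \to\ -2Ds^2\Bigl(\frac14-\frac yt\Bigr).
\end{align}
Put $U(t)=\lambda_q(y\mu^r)=(F_{r+1}-\frac t4F_r)/(D-1)$. The left side of
(\ref{div}) equals $Ds^2(2U'+3U/t-F_r/4)$, and the right side equals
$Ds^2(2U/t-F_r/2)$. We obtain the recursion
\begin{equation}
\Bigl(2t\frac{d}{dt}+1\Bigr)\Bigl(F_{r+1}-\frac t4F_r\Bigr)=-\frac{D-1}{4}\,t\,F_r .
\end{equation}
The operator $2t\,d/dt+1$ is invertible on polynomials. Hence $F_0$ determines
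all $F_r$, and with them $S_2$.

\end{document}
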